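\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title[Conjugacy of intersections of parabolic subgroups]{Conjugacy of intersections of pseudo-parabolic subgroups of linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mc G$ be a connected linear algebraic group over a field $K$. Solleveld showed that geometric conjugacy implies rational conjugacy for intersections of two opposite pseudo-parabolic $K$-subgroups. We prove this for intersections of two pseudo-parabolic $K$-subgroups in any relative position.

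Then we settle the problem for intersections of $m$ pseudo-parabolic $K$-subgroups with a common maximal split torus, for all $m$, $\mc G$ and $K$. The implication fails exactly when $\mc G$ has a factor of outer type $A$ and relative rank $r$, with $m = 3$ and $r \geq 6$, or with $m \geq 4$ and $r \geq 4$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mc G$ be a connected linear algebraic group over a field $K$. In general, $K$-subgroups which are conjugate under $\mc G(\overline K)$ need not be conjugate under $\mc G(K)$. For parabolic subgroups of reductive groups it is classical that they are. Solleveld \cite{Sol} proved the same for Levi $K$-subgroups of reductive groups. His main theorem extends this to the pseudo-Levi $K$-subgroups of an arbitrary $\mc G$.

All these subgroups have the form $\mc P \cap \mc Q$, with $\mc P$ and $\mc Q$ pseudo-parabolic and either equal or opposite. Our first result removes the condition on the relative position.

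\begin{thmintro}\label{thm:A}
Let $\mc P, \mc Q, \mc P', \mc Q'$ be pseudo-parabolic $K$-subgroups of a connected linear algebraic $K$-group $\mc G$. If $\mc P \cap \mc Q$ and $\mc P' \cap \mc Q'$ are $\mc G(\overline K)$-conjugate, then they are $\mc G(K)$-conjugate.
\end{thmintro}

For reductive groups, this covers the stabilizers of all rational points in products of two flag varieties. The pairs $(\mc P,\mc Q)$ and $(\mc P',\mc Q')$ themselves need not be conjugate, not even over $\overline K$.

One would like to allow any number of pseudo-parabolic subgroups. We call a subgroup of $\mc G$ \emph{$m$-convex} if it is an intersection of $m$ pseudo-parabolic $K$-subgroups (not necessarily distinct or proper) and contains a maximal $K$-split torus of $\mc G$. We call it \emph{convex} if it is $m$-convex for some $m$. The condition about the torus is automatic for $m \leq 2$. For $m = 3$ it is already needed in $Sp_4$, see Example \ref{ex:Sp}.

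It turns out that Theorem \ref{thm:A} does not extend to all convex subgroups, and that unitary groups are the only obstacle. Let $(\Delta,\Delta_0,\Gamma)$ be the index of $\mc G$. Thus $\Delta$ is the Dynkin diagram of the maximal reductive quotient of $\mc G_{\overline K}$, the subset $\Delta_0$ is its anisotropic part, and the Galois group acts on $\Delta$ through the finite group $\Gamma$. A connected component $\Delta_i$ of $\Delta$ is \emph{unitary} if it has type $A$ and its stabilizer $\Gamma_i \subset \Gamma$ acts nontrivially on it. Its \emph{relative rank} is the number of $\Gamma_i$-orbits in $\Delta_i \setminus \Delta_0$. The \emph{unitary rank} $u$ is the largest relative rank of a unitary component, or $0$ if there is none. For the unitary group of a hermitian form of dimension at least 3 over a quadratic field extension, $u$ is the Witt index.

\begin{thmintro}\label{thm:B}
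Let $\mc G$ be a connected linear algebraic $K$-group of unitary rank $u$, and let $m \geq 1$. The following are equivalent:
\begin{itemize}
\item any two $m$-convex subgroups of $\mc G$ which are $\mc G(\overline K)$-conjugate are $\mc G(K)$-conjugate;
\item the numbers $m$ and $u$ satisfy
\begin{equation}\label{eq:range}
m \leq 2, \quad \text{or} \quad m = 3 \text{ and } u \leq 5, \quad \text{or} \quad m \geq 4 \text{ and } u \leq 3 .
\end{equation}
\end{itemize}
If $u \geq 6k$, then some geometric conjugacy class of $3$-convex subgroups contains at least $k+1$ rational conjugacy classes.
\end{thmintro}

So rational and geometric conjugacy agree for all convex subgroups in groups of inner type, and in absolutely simple groups of any type other than $A$. The first failure occurs in the quasi-split group $SU_8$. Two weaker statements hold without exceptions.

\begin{thmintro}\label{thm:C}
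Two convex subgroups of a connected linear algebraic $K$-group $\mc G$ are $\mc G(K)$-conjugate in each of the following cases:
\begin{itemize}
\item they are $\mc G(F)$-conjugate for a field extension $F/K$ of odd degree;
\item $K$ is a global field and they are $\mc G(K_v)$-conjugate for almost all places $v$.
\end{itemize}
\end{thmintro}

Section \ref{sec:roots} solves the corresponding problem for root systems. In type $A$ it becomes a question about involutions of finite posets, to which we apply Gallai's decomposition theorem \cite{Gal}. Section \ref{sec:groups} transfers the results to algebraic groups. Section \ref{sec:schemes} gives a version for reductive group schemes over semilocal rings.

The general plan, a reduction to irreducible root systems with a diagram automorphism, comes from \cite{Sol}. There the reduction passes through quasi-split inner forms, following an argument of Waldspurger, and for non-reductive groups it needs the classification in \cite{CP}. We work with cocharacters instead. We use neither that classification nor the theorem of \cite{Sol}.

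\section{Root systems}\label{sec:roots}

Let $\Phi$ be a reduced root system in a Euclidean space $V$, which it need not span. We normalize the roots in simply laced components to have squared length 2. Let $W$ be the Weyl group and $\Delta$ a basis. Let $\Gamma$ be a finite group of isometries of $V$ which stabilizes $\Delta$ and a subset $\Delta_0 \subset \Delta$. Unitary components and the unitary rank $u$ are defined as in the introduction. We put
\[
V_0 = \{ v \in V^\Gamma : \langle \alpha, v \rangle = 0 \text{ for all } \alpha \in \Delta_0 \} .
\]
To a tuple $\Lambda = (\lambda_1,\ldots,\lambda_m) \in V^m$ we attach the set
\[
\Psi(\Lambda) = \{ \alpha \in \Phi : \langle \alpha, \lambda_j \rangle \geq 0 \text{ for } j = 1,\ldots,m \} .
\]
The roots orthogonal to $\Lambda$ form the root system $\Psi(\Lambda) \cap -\Psi(\Lambda)$. Its Weyl group is the stabilizer of the tuple $\Lambda$ in $W$. Two subsets of $\Phi$ are called associate under a group if they lie in the same orbit.

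\begin{thm}\label{thm:roots}
Assume \eqref{eq:range} and let $\Lambda, \Lambda' \in V_0^m$. If $\Psi = \Psi(\Lambda)$ and $\Psi' = \Psi(\Lambda')$ are $W$-associate, then they are $W^\Gamma$-associate.
\end{thm}

We proceed as follows:
\begin{itemize}
\item Reduction to irreducible root systems.
\item Proof for non-unitary root systems, for all $m$.
\item Translation of the unitary case to posets, and proof in that case.
\end{itemize}

For an irreducible component $\Phi_i$ of $\Phi$, let $W_i$ be its Weyl group and $\Gamma_i$ its stabilizer in $\Gamma$.

\begin{lem}\label{lem:comp}
Two $\Gamma$-stable sets $\Psi, \Psi' \subset \Phi$ are $W^\Gamma$-associate if and only if $\Psi \cap \Phi_i$ and $\Psi' \cap \Phi_i$ are $W_i^{\Gamma_i}$-associate for every $i$. If Theorem \ref{thm:roots} holds whenever $\Phi$ is irreducible and spans $V$, then it holds in general.
\end{lem}
\begin{proof}
The $i$-th component of an element of $W^\Gamma$ is fixed by $\Gamma_i$. Conversely, choose one $\Phi_i$ from each $\Gamma$-orbit of components, and $w_i \in W_i^{\Gamma_i}$ which sends $\Psi \cap \Phi_i$ to $\Psi' \cap \Phi_i$. Then $\prod_i \prod_{\gamma \in \Gamma / \Gamma_i} \gamma w_i \gamma^{-1}$ lies in $W^\Gamma$ and sends $\Psi$ to $\Psi'$.

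The set $\Psi(\Lambda) \cap \Phi_i$ is defined by the orthogonal projection of $\Lambda$ to the span of $\Phi_i$. For $\Lambda \in V_0^m$ that projection is fixed by $\Gamma_i$ and orthogonal to $\Delta_0$. This gives the second claim.
\end{proof}

\begin{lem}\label{lem:nonunitary}
Suppose that $\Phi$ is irreducible, spans $V$ and is not unitary. Then the conclusion of Theorem \ref{thm:roots} holds for every $m$.
\end{lem}
\begin{proof}
There is nothing to prove if $\Gamma$ is trivial. Suppose that $\Gamma = \{1,\gamma\}$ has order two. Pick $w \in W$ with $w \Psi = \Psi'$ and put $\gamma' = w^{-1} \gamma w$. Then $\Psi$ is defined both by the $\gamma$-fixed tuple $\Lambda$ and by the $\gamma'$-fixed tuple $w^{-1}\Lambda'$. In particular $\gamma$ and $\gamma'$ stabilize $\Psi$. It suffices to find
\begin{equation}\label{eq:c}
c \in W \quad \text{with} \quad c \Psi = \Psi \quad \text{and} \quad c \gamma c^{-1} = \gamma' ,
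\end{equation}
for then $wc \in W^\Gamma$ and $wc\Psi = \Psi'$. We can do this in two situations.

(i) \emph{$(\gamma\gamma')^3 = 1$.} Then $c = \gamma\gamma'$ satisfies \eqref{eq:c}.

(ii) \emph{There is an orthogonal decomposition $V = \R e_1 \oplus \R e_2 \oplus V_+ \oplus V_-$, where $e_1,e_2$ are unit vectors with $e_1 - e_2 \in \Phi$, such that}
\[
\gamma (a,b,x,y) = (-a,b,x,-y), \qquad \gamma' (a,b,x,y) = (a,-b,x,-y) .
\]
Let $c \in W$ be the reflection which exchanges $e_1$ and $e_2$. Clearly $c\gamma c^{-1} = \gamma'$. Take $\alpha = (a,b,x,y) \in \Psi$. As $\gamma$ and $\gamma'$ play symmetric roles, we may assume that $|a| \leq |b|$. The projections of $\alpha$, $\gamma'\alpha$ and $c\alpha$ to $V^\gamma = \R e_2 \oplus V_+$ are
\[
(b,x), \quad (-b,x) \quad \text{and} \quad (a,x).
\]
The third is a convex combination of the first two. Since $\alpha, \gamma'\alpha \in \Psi$ and all $\lambda_j$ lie in $V^\gamma$, we get $\langle c\alpha, \lambda_j \rangle \geq 0$ for all $j$. Thus $c\alpha \in \Psi$ and \eqref{eq:c} holds.

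We check that (i) or (ii) always applies when $|\Gamma| = 2$. We may assume that $\gamma \neq \gamma'$.

\medskip
\textbf{Type $D_n$, $|\Gamma| = 2$.}
In suitable standard coordinates $\gamma$ changes the sign of one coordinate. Then $\gamma'$ changes the sign of another coordinate, and we have (ii) with $V_- = 0$.

\medskip
\textbf{Type $E_6$.}
We number the simple roots as Bourbaki does. The $(-1)$-eigenspace $E$ of $\gamma$ is spanned by $\xi = \alpha_1 - \alpha_6$ and $\eta = \alpha_3 - \alpha_5$. The vectors
\[
\mu_1 = (2\xi + \eta)/3, \qquad \mu_2 = (\eta - \xi)/3, \qquad \mu_3 = -(\xi + 2\eta)/3
\]
are integral weights of squared length $4/3$. They have sum zero and are congruent modulo $\Z\Phi$. The vectors $\mu'_j = w^{-1}\mu_j$ lie in the same coset of $\Z\Phi$, and they span the $(-1)$-eigenspace $E'$ of $\gamma'$.

If two of these vectors are distinct, their difference lies in the even lattice $\Z\Phi$ and has squared length at most $16/3$, hence 2 or 4. So their inner product is $1/3$ or $-2/3$. Therefore, if $\mu'_j \notin \{\mu_1,\mu_2,\mu_3\}$, then $\mu'_j$ has inner product $-2/3$ with exactly one $\mu_i$, and its projection to $E$ is $-\mu_i/2$. The same holds with the two triples interchanged.

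Suppose that the triples are disjoint. The projections of the $\mu'_j$ to $E$ have sum zero, so after renumbering $\langle \mu_i, \mu'_i \rangle = -2/3$ for $i = 1,2,3$. Then $\gamma \mu'_i = \gamma' \mu_i = \mu_i + \mu'_i$, and $\gamma\gamma'$ acts by
\[
\mu_i \mapsto \mu'_i \mapsto -\mu_i - \mu'_i \mapsto \mu_i .
\]
It is trivial on $(E + E')^\perp$, so (i) holds.

Otherwise, since $E \neq E'$, the triples share exactly one vector, say $\mu_1 = \mu'_1$. Then $\langle \mu_i,\mu'_j \rangle = 1/3$ for $i,j \in \{2,3\}$. Hence $e_1 = (\mu_2 - \mu_3)/2$ and $e_2 = (\mu'_2 - \mu'_3)/2$ are unit vectors, orthogonal to each other and to $\mu_1$. The vector $e_1 - e_2 = \mu_2 - \mu'_2$ lies in $\Z\Phi$ and has squared length 2, so it is a root. Thus (ii) holds with $V_- = \R\mu_1$.

\medskip
\textbf{Type $D_4$, $|\Gamma| \in \{3,6\}$.}
This is the only remaining case. The projection of $\Phi$ to the plane $V^\Gamma$ is a root system of type $G_2$, with Weyl group $W^\Gamma$. Each long root has one preimage and each short root has three. The set $\Psi$ is the preimage of the set of roots of $G_2$ in a closed convex cone. The possibilities are:
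\[
\begin{array}{l|c|c}
\text{roots of } G_2 \text{ in the cone} & \text{number of } W^\Gamma\text{-orbits} & |\Psi| \\ \hline
\text{none, or all} & 2 & 0,\ 24 \\
\text{two opposite roots} & 2 & 2,\ 6 \\
k \text{ consecutive roots}, \ k \in \{2,4,6\} & 1 \text{ for each } k & 2k \\
k \text{ consecutive roots}, \ k \in \{1,3,5,7\} & 2 \text{ for each } k & 2k-1,\ 2k+1
\end{array}
\]
All these cardinalities differ, so $|\Psi|$ determines the $W^\Gamma$-orbit of $\Psi$.
\end{proof}

Now let $\Phi = \{ e_a - e_b : a \neq b\} \subset \R^n$ be unitary of type $A_{n-1}$. The nontrivial element of $\Gamma$ sends $(x_1,\ldots,x_n)$ to $(-x_n,\ldots,-x_1)$, and $W^\Gamma$ is the centralizer in $S_n$ of the involution $\iota(a) = n+1-a$. If the relative rank is $r$, then $V_0$ consists of all vectors
\begin{equation}\label{eq:V0}
\big( t_1^{[d_1]}, \ldots, t_r^{[d_r]}, 0^{[d_0]}, (-t_r)^{[d_r]}, \ldots, (-t_1)^{[d_1]} \big), \qquad t_j \in \R .
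\end{equation}
Here $t^{[d]}$ means $t$ repeated $d$ times, and $d_0 \geq 0$ and $d_1,\ldots,d_r \geq 1$ are determined by $\Delta_0$.

We give $\R^m$ the coordinatewise partial order. By a \emph{weighted poset} we mean a finite poset with a positive integer attached to each element. Isomorphisms must preserve these weights. For $\Lambda \in V_0^m$, let $p_a \in \R^m$ be the vector formed by the $a$-th coordinates of $\lambda_1,\ldots,\lambda_m$. Then
\[
X(\Lambda) = \{p_1,\ldots,p_n\} \subset \R^m
\]
is a weighted poset, in which the weight of $p$ is the number of $a$ with $p_a = p$. It is stable under $-1$, and \eqref{eq:V0} shows that $|X(\Lambda)| \leq 2r+1$.

\begin{lem}\label{lem:dictionary}
The sets $\Psi(\Lambda)$ and $\Psi(\Lambda')$ are $W$-associate if and only if $X(\Lambda) \cong X(\Lambda')$. They are $W^\Gamma$-associate if and only if there is an isomorphism $X(\Lambda) \to X(\Lambda')$ which commutes with $-1$.
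\end{lem}
\begin{proof}
The root $e_a - e_b$ lies in $\Psi(\Lambda)$ if and only if $p_a \geq p_b$. So the permutations which send $\Psi(\Lambda)$ to $\Psi(\Lambda')$ are precisely the lifts of the isomorphisms $X(\Lambda) \to X(\Lambda')$. Since $p_{\iota(a)} = -p_a$, a permutation which commutes with $\iota$ induces an isomorphism which commutes with $-1$.

Conversely, consider an isomorphism which commutes with $-1$. For each pair $\pm p \neq 0$, lift it arbitrarily over $p$, and over $-p$ in the unique way compatible with $\iota$. The two fibres over $0$ have the same size, and $\iota$ has at most one fixed point on each. Hence there is an $\iota$-equivariant lift over $0$ as well.
\end{proof}

Let $X$ be a weighted poset. We call a weight-preserving permutation $\sigma$ of $X$ \emph{$m$-admissible} if there is an order embedding $z : X \to \R^m$ with $z \circ \sigma = -z$. Such a $\sigma$ reverses the order, satisfies $\sigma^2 = 1$ and has at most one fixed point. Furthermore
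\begin{equation}\label{eq:adm}
x \leq \sigma x \ \text{ and } \ y \leq \sigma y \quad \Longrightarrow \quad x \leq \sigma y ,
\end{equation}
because the hypotheses say that $z(x) \leq 0 \leq -z(y)$. Being $m$-admissible is preserved by conjugation under $\Aut(X)$ and by restriction to stable subsets.

An isomorphism $f : X(\Lambda) \to X(\Lambda')$ yields two $m$-admissible permutations $\sigma = -1$ and $\sigma' = f^{-1} \circ (-1) \circ f$ of $X(\Lambda)$. If $g \sigma = \sigma' g$ with $g \in \Aut(X(\Lambda))$, then $fg$ commutes with $-1$. Hence the next two lemmas complete the proof of Theorem \ref{thm:roots}.

For the first we recall some graph theory. A \emph{module} of a finite graph is a nonempty set $M$ of vertices such that each vertex outside $M$ is adjacent to all of $M$ or to none of $M$. A graph and its complement have the same modules. A graph is \emph{prime} if its only modules are the singletons and the whole vertex set. Gallai \cite{Gal} proved:
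\begin{itemize}
\item If a graph with at least two vertices is connected and has connected complement, then its maximal proper modules partition the vertex set, and the quotient graph is prime.
\item A transitive orientation of a prime graph is unique up to reversing all edges.
\end{itemize}

\begin{lem}\label{lem:plane}
Any two $2$-admissible permutations $\sigma, \sigma'$ of a weighted poset $X$ are conjugate under $\Aut(X)$.
\end{lem}
\begin{proof}
We use induction on $|X|$, and we may assume that $|X| \geq 2$. Call a partition of $X$ into at least two blocks \emph{uniform} if the order relation between two elements of different blocks depends only on the blocks.

It suffices to find a uniform partition whose blocks are permuted by $\sigma$ and by $\sigma'$, in the same way. Indeed, we can then define $g$ blockwise. On a stable block we take an automorphism provided by the induction hypothesis. On a pair of distinct blocks $M, \sigma M$ we take the identity on $M$ and $\sigma'\sigma$ on $\sigma M$. Then $g \in \Aut(X)$ and $g\sigma = \sigma' g$.

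Let $z = (z_1,z_2)$ be an embedding for $\sigma$. Write $x \prec y$ if $z_1(x) < z_1(y)$ and $z_2(x) > z_2(y)$. This is a transitive orientation of the incomparability graph of $X$, and $\sigma$ reverses it. The union of $<$ and $\prec$ is the lexicographic order, which is total. In the same way $\sigma'$ gives an orientation $\prec'$.

We will use the elementary fact that any partial order totally orders the connected components of its incomparability graph: of two components, one lies entirely below the other.

\medskip
\textbf{The incomparability graph is disconnected.}
Its components form a uniform partition. They are totally ordered by $<$, and both $\sigma$ and $\sigma'$ reverse that order. So they permute the components in the same way.

\medskip
\textbf{The comparability graph is disconnected.}
Its components form a uniform partition. They are totally ordered by $\prec$, so $\sigma$ stabilizes at most one of them. The same holds for $\sigma'$.

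Sort the components by their isomorphism type $t$ as weighted posets, and let $t^{\mathrm{op}}$ be the type with the opposite order. If $t \neq t^{\mathrm{op}}$, then $\sigma$ and $\sigma'$ both match the components of type $t$ with those of type $t^{\mathrm{op}}$. If $t = t^{\mathrm{op}}$, then both act on the components of type $t$ as involutions with at most one fixed point. Hence the two permutations of the set of components are conjugate by a type-preserving permutation. That permutation lifts to $\Aut(X)$. After conjugating $\sigma'$ by a lift, $\sigma$ and $\sigma'$ permute the components in the same way.

\medskip
\textbf{Both graphs are connected.}
Let $Y$ be the partition into maximal proper modules. It is stable under $\sigma$ and $\sigma'$. The two quotient graphs on $Y$ are complementary, connected and prime. In either of them, every vertex is avoided by some edge, for otherwise that vertex would be isolated in the other graph.

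Restricting one of $<$, $\prec$, $\prec'$ to a set of representatives for $Y$ gives a transitive orientation of one of the quotient graphs. Changing one representative leaves the direction of at least one edge unchanged. By Gallai's uniqueness theorem it then leaves the whole orientation unchanged. Thus all three relations descend to $Y$. In particular $Y$ is uniform.

On $Y$ the orientation $\prec'$ equals $\prec$ or its reverse, so $\sigma'$ reverses $\prec$ on $Y$. Consequently both $\sigma$ and $\sigma'$ reverse the total order on $Y$ given by the union of $<$ and $\prec$. They therefore agree on $Y$.
\end{proof}

\begin{lem}\label{lem:small}
Let $\sigma,\sigma'$ be $m$-admissible permutations of a weighted poset $X$. Suppose that $|X| \leq 7$, or that $m = 3$ and $|X| \leq 11$. Then $\sigma$ and $\sigma'$ are conjugate under $\Aut(X)$.
\end{lem}
\begin{proof}
Put $\tau = \sigma'\sigma \in \Aut(X)$. Conjugating $\sigma'$ by $\tau^k$ replaces $\tau$ by $\tau^{2k+1}$. So we may assume that the order of $\tau$ is a power of 2. Every $\tau^j\sigma$ is conjugate to $\sigma$ or $\sigma'$ by a power of $\tau$, and hence is $m$-admissible.

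The $\tau$-orbits are antichains, and $\sigma$ permutes them. We call two distinct orbits $O,O'$ \emph{linked} if some, but not all, pairs in $O \times O'$ are comparable. If they are not linked, then all these pairs are in the same order relation. An orbit with one element is linked to no orbit.

We claim that for every orbit $O$ with $|O| > 1$, the orbit $\sigma O$ is different from $O$ and not linked to $O$. Take $x \in O$. If $\sigma x = \tau^j x$, then $\tau^{-j}\sigma$ fixes both $x$ and $\tau^{|O|/2}x$, which is impossible. So $\sigma O \neq O$. Suppose that $O \times \sigma O$ contains a comparable pair. Interchanging $O$ and $\sigma O$ if necessary, we may assume that
\[
D = \{ j \in \Z : x \leq \tau^j \sigma x \}
\]
is nonempty. If $j, j+2e \in D$, then \eqref{eq:adm}, applied to $\tau^j\sigma$, $x$ and $y = \tau^{-e}x$, gives $j+e \in D$. So if $2e$ is a period of $D$, then so is $e$. The period $|O|$ is a power of 2, hence $D = \Z$. This proves the claim.

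Suppose that we can select one orbit from each pair $\{O,\sigma O\}$ with $|O|>1$, such that no selected orbit is linked to an unselected one. Let $g$ be $\tau$ on the selected orbits and the identity elsewhere. Then $g \in \Aut(X)$ and $g\sigma = \sigma' g$, and we are done.

This applies when there is at most one such pair, in particular when $|X| \leq 7$. Otherwise $m = 3$ and $|X| \leq 11$. Then there are exactly two pairs $\{A,\sigma A\}$ and $\{B,\sigma B\}$, and these four orbits have size two. Hence $\tau^2 = 1$ and $\tau$ commutes with $\sigma$. One of the selections $\{A,B\}$ and $\{A,\sigma B\}$ works, unless each of $A,\sigma A$ is linked to each of $B,\sigma B$. We show that this cannot happen.

Rename the four orbits so that $A$ has the smallest height in $X$, and write $A = \{a,a'\}$. Exactly one element $b$ of $B$ lies above $a$. Likewise exactly one element of $\sigma B = \{\sigma b, \sigma' b\}$ lies above $a$. Interchanging $\sigma$ and $\sigma'$ does not change $\tau$, so we may assume that it is $\sigma b$. With $b' = \tau b$ we obtain
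\[
a < b, \sigma b, \qquad a \not\leq b', \sigma b', \qquad a' < b', \sigma b', \qquad a' \not\leq b, \sigma b .
\]
Let $z : X \to \R^3$ be an embedding for $\sigma$. For all $i$ we have $z_i(a) \leq -|z_i(b)|$ and $z_i(a') \leq -|z_i(b')|$. The four non-relations now show that each of the inequalities
\[
z_i(b') < -|z_i(b)|, \quad z_i(b') > |z_i(b)|, \quad z_i(b) < -|z_i(b')|, \quad z_i(b) > |z_i(b')|
\]
holds for some $i$. No two of them can hold for the same $i$, and there are only three indices. This is a contradiction.
\end{proof}

Theorem \ref{thm:roots} is now proved. The following configurations show that the bounds in Lemma \ref{lem:small} are optimal. Part (b) is modelled on the familiar fact that a hexagon and a pair of triangles have the same bipartite double cover.

\begin{lem}\label{lem:examples}
There exist
\begin{enumerate}[\rm (a)]
\item two subsets of $\Z^4 \setminus \{0\}$ with $8$ elements each,
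\item for every $k \geq 1$, a family of $k+1$ subsets of $\Z^3 \setminus \{0\}$ with $12k$ elements each,
\end{enumerate}
all stable under $-1$, with the following property. For any two sets $X \neq X'$ of the family there is a poset isomorphism $X \cup \{0\} \to X' \cup \{0\}$ fixing $0$, but no poset isomorphism $X \to X'$ commutes with $-1$.
\end{lem}
\begin{proof}
(a) Consider the poset with elements $a_i, b_i, b'_i, c_i$ ($i = 1,2$) and $0$, whose order is generated by $a_i < b_i, b'_i < c_i$ and $a_i < 0 < c_i$. Here are two order embeddings, into $\Z^4$ and into $\Z^2 \times \{0\} \subset \Z^4$, which both send $0$ to $0$:
\[
\begin{array}{c|cccc}
 & a_i & b_i & b'_i & c_i \\ \hline
X,\ i=1 & (-1,-1,0,0) & (1,-1,0,0) & (-1,1,0,0) & (1,1,0,0) \\
X,\ i=2 & (0,0,-1,-1) & (0,0,1,-1) & (0,0,-1,1) & (0,0,1,1) \\ \hline
X',\ i=1 & (-1,-4) & (2,-2) & (3,-3) & (4,1) \\
X',\ i=2 & (-4,-1) & (-2,2) & (-3,3) & (1,4)
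\end{array}
\]
The pairs $\{b_i,b'_i\}$ are intrinsic, being the only nonempty open intervals of $X$ and of $X'$. The map $-1$ stabilizes each of these pairs in $X$, and it exchanges them in $X'$.

(b) Let $q_1,q_2,q_3$ be the permutations of $(1,-2,-2)$ and put $C = \{\pm q_1, \pm q_2, \pm q_3\}$. The only strict relations in $C$ are $q_i < -q_j$ for $i \neq j$, so its comparability graph is a hexagon. Every point of $3^i C$ has a coordinate $\geq 3^i$ and a coordinate $\leq -3^i$. Hence it is incomparable with $0$ and with all points of $3^{i'}C$ for $i' < i$.

Take $v = (N,-N,0)$ with $N$ large. For $0 \leq j \leq k$ put
\[
X_j = \bigcup_{0 \leq i < 2k-2j} 3^i C \ \cup \bigcup_{1 \leq |l| \leq j} (C + l v) .
\]
Each $X_j$ consists of $2k$ mutually incomparable copies of $C$, and none of its points is comparable with $0$. The map $-1$ stabilizes exactly $2k-2j$ of these copies.
\end{proof}

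\section{Connected linear algebraic groups}\label{sec:groups}

Let $\mc G$ be a smooth connected affine $K$-group, with unipotent $K$-radical $\mc R_{u,K}(\mc G)$. We write $\mc G^\pr = \mc G / \mc R_{u,K}(\mc G)$ and $\mc G^\red = \mc G_{\overline K} / \mc R_u(\mc G_{\overline K})$. Let $K_s \subset \overline K$ be the separable closure and $\Gamma_K = \mathrm{Gal}(K_s/K)$. Intersections of subgroups are scheme-theoretic, and $g\lambda$ denotes the conjugate of a cocharacter $\lambda$ by $g$.

For a $K$-cocharacter $\lambda$, let $\mc P_{\mc G}(\lambda)$ be the subgroup of those $g$ for which $\lim_{a \to 0} \lambda(a) g \lambda(a)^{-1}$ exists. The pseudo-parabolic $K$-subgroups are the groups $\mc P_\lambda = \mc P_{\mc G}(\lambda) \mc R_{u,K}(\mc G)$.

We fix a maximal $K$-split torus $\mc S$ and a maximal $K$-torus $\mc T \supset \mc S$. We identify them with their images in $\mc G^\pr$ and $\mc G^\red$. Let $\Phi$ and $W$ be the root system and the Weyl group of $(\mc G^\red,\mc T)$. We need the following results from \cite{CGP}.

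\begin{enumerate}[(F1)]
\item The group $\mc P_{\mc G}(\lambda)$ is smooth and connected. Its Lie algebra is the sum of the $\lambda$-weight spaces with weight $\geq 0$. Its formation commutes with intersection with closed subgroups containing the image of $\lambda$, and with surjective homomorphisms (Lemma 2.1.5, Proposition 2.1.8, Corollary 2.1.9).
\item The formation of $\mc R_{u,K}(\mc G)$ commutes with the extension $K_s/K$. The nonzero weights of $\mc T$ on the Lie algebra of $\mc G^\pr_{K_s}$ are the elements of $\Phi$, and possibly halves of some of them (Proposition 1.1.9, Theorem 2.3.10).
\item All maximal $K$-split tori of $\mc G$ are $\mc G(K)$-conjugate (Theorem C.2.3).
\item Any two pseudo-parabolic $K$-subgroups contain a common maximal $K$-split torus of $\mc G$ (this is part of the Bruhat decomposition, Proposition C.2.7 and Theorem C.2.8).
\item The nonzero weights of $\mc S$ on the Lie algebra of $\mc G^\pr$ form a root system. The image of $N_{\mc G}(\mc S)(K)$ in $\Aut(X_*(\mc S))$ is its Weyl group (Proposition C.2.10, Theorem C.2.15).
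\end{enumerate}

We recall the construction of the index. Let $\Phi_0$ be the set of roots which are trivial on $\mc S$, and let $W_0$ be its Weyl group. Call $\lambda \in X_*(\mc S)$ \emph{generic} if no root outside $\Phi_0$ is orthogonal to it. Fix a generic $\lambda_0$ and a basis $\Delta$ of $\Phi$ for which $\lambda_0$ is dominant. Then $\Delta_0 = \Delta \cap \Phi_0$ is a basis of $\Phi_0$.

For $\gamma \in \Gamma_K$ there is a unique $w_\gamma \in W$ with $w_\gamma \gamma (\Delta) = \Delta$. Both $\lambda_0$ and $w_\gamma \lambda_0 = w_\gamma \gamma \lambda_0$ are dominant. So they are equal, and $w_\gamma \in W_0$. The map $\gamma \mapsto w_\gamma \gamma$ is a homomorphism $\Gamma_K \to \Aut(X_*(\mc T))$, known as the $*$-action. We denote its finite image by $\Gamma$.

With a $W\Gamma$-invariant inner product on $V = X_*(\mc T) \otimes \R$ we are in the setting of Section \ref{sec:roots}. Because $w_\gamma \in W_0$,
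\begin{equation}\label{eq:star}
\text{the Galois action and the $*$-action agree on } \Phi_0^\perp .
\end{equation}
In particular $X_*(\mc S) = X_*(\mc T) \cap V_0$.

For $\Lambda \in X_*(\mc S)^m$ we define the standard $m$-convex subgroup
\[
\mc H_\Lambda = \mc P_{\lambda_1} \cap \cdots \cap \mc P_{\lambda_m} .
\]

\begin{lem}\label{lem:standard}
\begin{enumerate}[\rm (a)]
\item Every $m$-convex subgroup is $\mc G(K)$-conjugate to $\mc H_\Lambda$ for some $\Lambda \in X_*(\mc S)^m$.
\item The group $\mc H_\Lambda$ is smooth and connected. Its image in $\mc G^\red$ is the smooth connected group $\bigcap_j \mc P_{\mc G^\red}(\lambda_j)$, whose set of roots is $\Psi(\Lambda)$.
\item If $\Psi(\Lambda) = \Psi(\Lambda')$, then $\mc H_\Lambda = \mc H_{\Lambda'}$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By (F3) we may assume that the $m$ pseudo-parabolic subgroups contain $\mc S$. Let $\mc P_\mu$ be one of them. By (F3) for $\mc P_\mu$, there is $g \in \mc P_\mu(K)$ with $g\mu \in X_*(\mc S)$. Then $\mc P_\mu = \mc P_{g\mu}$.

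(b) By (F1), $\mc H_\Lambda$ is the preimage of $\bigcap_j \mc P_{\mc G^\pr}(\lambda_j)$. The latter group arises from $\mc G^\pr$ by applying the operations $\mc H \mapsto \mc P_{\mc H}(\lambda_j)$ one after the other. Now use (F1) at each step.

(c) By (F1) and (F2), the dimension of $\mc H_\Lambda$ depends only on $\Psi(\Lambda)$. The concatenation of $\Lambda$ and $\Lambda'$ defines the same set of roots. So $\mc H_\Lambda \cap \mc H_{\Lambda'}$ has the same dimension as the smooth connected groups $\mc H_\Lambda$ and $\mc H_{\Lambda'}$, and it equals both.
\end{proof}

The next lemma is known. For reductive groups see \cite[Lemma 1.1.3]{Kot}. Rational conjugacy of cocharacters in general smooth connected affine groups is treated in \cite[\S 5.1.1]{Ju}.

\begin{lem}\label{lem:cochar}
Every $g \in N_{\mc G}(\mc S)(K)$ acts on $X_*(\mc S)$ as some element of $W$. For every $\lambda \in X_*(\mc S)$ there is such a $g$ for which $g\lambda$ is the unique dominant element of $W\lambda$.
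\end{lem}
\begin{proof}
The tori $\mc T$ and $g\mc T g^{-1}$ are maximal in $Z_{\mc G^\red}(\mc S)$, so they are conjugate in that group. This proves the first claim. By (F2), the walls of the root system in (F5) are the kernels of the restrictions of the roots in $\Phi \setminus \Phi_0$. By (F5) we can move $\lambda$ into the closure of the chamber which contains $\lambda_0$. There it is dominant for $\Delta$.
\end{proof}

Let $F$ be any field extension of $K$. We choose an embedding $\overline K \subset \overline F$ and we let $\Gamma(F)$ be the image of $\Gamma_F \to \Gamma_K \to \Gamma$. Thus $\Gamma(K) = \Gamma$ and $\Gamma(\overline K) = 1$.

\begin{prop}\label{prop:descent}
Let $\Lambda,\Lambda' \in X_*(\mc S)^m$, and write $\Psi = \Psi(\Lambda)$ and $\Psi' = \Psi(\Lambda')$.
\begin{enumerate}[\rm (a)]
\item If $\mc H_\Lambda$ and $\mc H_{\Lambda'}$ are $\mc G(F)$-conjugate, then $\Psi$ and $\Psi'$ are $W^{\Gamma(F)}$-associate.
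\item They are $\mc G(K)$-conjugate if and only if $\Psi$ and $\Psi'$ are $W^\Gamma$-associate.
\item They are $\mc G(\overline K)$-conjugate if and only if $\Psi$ and $\Psi'$ are $W$-associate.
\end{enumerate}
\end{prop}
\begin{proof}
We start with an observation. If $w \in W$ and $w\Psi = \Psi'$, then each $w\lambda_j$ is orthogonal to
\begin{equation}\label{eq:orth}
w(\Psi \cap -\Psi) = \Psi' \cap -\Psi' \supset \Phi_0 .
\end{equation}

(a) Replacing $F$ by its perfect closure does not change $\Gamma(F)$. Then $\mc G^\red$ is defined over $F$. In this part we work inside that reductive $F$-group. Let $\mc H,\mc H'$ be the images of $\mc H_\Lambda, \mc H_{\Lambda'}$, and let $g \in \mc G^\red(F)$ satisfy $g\mc H g^{-1} = \mc H'$.

By (F3) for $\mc H'$, we may multiply $g$ on the left by an element of $\mc H'(F)$ so that $g\mc S g^{-1}$ and $\mc S$ lie in a common torus. Let $\mc T_1$ be a maximal torus of $\mc G^\red$ which contains both. We have
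\[
\mc H' = \bigcap\nolimits_j \mc P_{\mc G^\red}(g\lambda_j) = \bigcap\nolimits_j \mc P_{\mc G^\red}(\lambda'_j) .
\]
Hence a root $\alpha$ of $\mc T_1$ is orthogonal to $g\Lambda$ if and only if $\alpha$ and $-\alpha$ both occur in $\mc H'$, and this holds if and only if $\alpha$ is orthogonal to $\Lambda'$. So $g\Lambda$ and $\Lambda'$ have the same centralizer $\mc M \subset \mc H'$.

Both $\mc T$ and $g\mc T g^{-1}$ are maximal tori of $\mc M$. Choose $l \in \mc M(\overline F)$ such that $lg$ normalizes $\mc T$, and let $w \in W$ be its class. Then $w\Psi = \Psi'$, and $w\lambda_j = g\lambda_j$ is defined over $F$. By \eqref{eq:star} and \eqref{eq:orth}, $\Gamma(F)$ fixes $w\Lambda$.

Consequently the set $\{ w' \in W : w'\Lambda = w\Lambda \}$ is stable under conjugation by $\Gamma(F)$. It is a coset of the Weyl group of $\Psi \cap -\Psi$. Exactly one of its elements sends all positive roots in $\Psi \cap -\Psi$ to positive roots. That element is fixed by $\Gamma(F)$, and it sends $\Psi$ to $\Psi'$.

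(b) One direction is part (a). Conversely, let $w \in W^\Gamma$ with $w\Psi = \Psi'$. Each $w\lambda_j$ is fixed by $\Gamma$, so by \eqref{eq:orth} it lies in $X_*(\mc S)$. Choose an integral linear combination $\nu$ of the $\lambda_j$ such that the roots orthogonal to $\nu$ are just those in $\Psi \cap -\Psi$. Then $\nu$ and $\Lambda$ have the same stabilizer in $W$.

Both $\nu$ and $w\nu$ lie in $X_*(\mc S)$. Lemma \ref{lem:cochar} provides $g \in N_{\mc G}(\mc S)(K)$ with $g\nu = w\nu$, and $g$ acts on $X_*(\mc S)$ as some $w_1 \in W$. Now $w^{-1}w_1$ fixes $\nu$, so it fixes $\Lambda$. Thus $g\Lambda = w\Lambda$, and Lemma \ref{lem:standard}.c gives
\[
g \mc H_\Lambda g^{-1} = \mc H_{w\Lambda} = \mc H_{\Lambda'} .
\]

(c) One direction is part (a) with $F = \overline K$. For the other, apply part (b) to $\mc G_{K_s}$ and its maximal split torus $\mc T_{K_s}$. By (F2), the formation of $\mc H_\Lambda$ commutes with this base change.
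\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Assume \eqref{eq:range}. By Lemma \ref{lem:standard}.a we only have to consider standard $m$-convex subgroups. For those, Proposition \ref{prop:descent} and Theorem \ref{thm:roots} show that geometric conjugacy implies rational conjugacy. In view of (F4), the case $m = 2$ is Theorem \ref{thm:A}.

For the remaining claims, let $\Phi_i$ be a unitary component of relative rank $r = u > 0$, of type $A_{n-1}$. We use the coordinates \eqref{eq:V0} on its span. An integral vector $v$ of the form \eqref{eq:V0} lies in the coroot lattice. It is the projection of
\[
\tilde v = \sum\nolimits_{\gamma \in \Gamma/\Gamma_i} \gamma v \ \in X_*(\mc S) ,
\]
and $\tilde v$ is orthogonal to all components outside the $\Gamma$-orbit of $\Phi_i$.

We first check that $d_1 = \cdots = d_r$. Given $j$, choose a generic $\lambda \in X_*(\mc S)$ whose projection has $t_j$ as its largest coordinate. That coordinate occurs $d_j$ times. By Lemma \ref{lem:cochar}, the dominant element of $W\lambda$ is again a generic element of $X_*(\mc S)$. In its projection the largest coordinate occurs $d_1$ times. As $W$ only permutes the coordinates, $d_j = d_1$.

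Let $X = \{\pm q_1,\ldots,\pm q_s\} \subset \Z^m \setminus \{0\}$ have $2s \leq 2r$ elements. For $1 \leq l \leq m$, let $v_l$ be the vector \eqref{eq:V0} in which $t_j$ is the $l$-th coordinate of $q_j$ for $j \leq s$, and $t_j = 0$ for $j > s$. The weighted poset of $(v_1,\ldots,v_m)$ consists of $X$, with all weights $d_1$, together with the origin if $n - 2sd_1 > 0$, with that weight. Put $\Lambda_X = (\tilde v_1,\ldots,\tilde v_m)$.

Let $X$ run through one of the families in Lemma \ref{lem:examples}. By Lemma \ref{lem:dictionary}, the sets $\Psi(\Lambda_X) \cap \Phi_i$ are all $W_i$-associate, and no two of them are $W_i^{\Gamma_i}$-associate. The sets $\Psi(\Lambda_X)$ are $\Gamma$-stable and contain every component outside the orbit of $\Phi_i$. So they are all $W$-associate, while by Lemma \ref{lem:comp} no two are $W^\Gamma$-associate. By Proposition \ref{prop:descent}, the groups $\mc H_{\Lambda_X}$ lie in one geometric conjugacy class and in different rational conjugacy classes.

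Lemma \ref{lem:examples}.a yields two such $4$-convex groups when $u \geq 4$, and these are $m$-convex for all $m \geq 4$. Lemma \ref{lem:examples}.b yields $k+1$ such $3$-convex groups when $u \geq 6k$. This covers all cases in which \eqref{eq:range} fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that the subgroups are $\mc H_\Lambda$ and $\mc H_{\Lambda'}$. Their root sets $\Psi$ and $\Psi'$ are $W$-associate. By Proposition \ref{prop:descent} and Lemmas \ref{lem:comp} and \ref{lem:nonunitary}, it suffices to show that $\Psi \cap \Phi_i$ and $\Psi' \cap \Phi_i$ are $W_i^{\Gamma_i}$-associate for each unitary component $\Phi_i$.

The group $\Gamma_i$ acts on $\Phi_i$ through a quotient of order two. Choose $\gamma \in \Gamma_i$ of $2$-power order which acts nontrivially. In the first case $\Gamma(F)$ has odd index in $\Gamma$, so by Sylow's theorem it contains a conjugate of $\gamma$. In the second case, Chebotarev's theorem says that $\Gamma(K_v)$ contains a conjugate of $\gamma$ for infinitely many $v$.

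Since $\Psi$ and $\Psi'$ are $\Gamma$-stable, in both cases Proposition \ref{prop:descent}.a gives $w \in W$ which commutes with $\gamma$ and sends $\Psi$ to $\Psi'$. The $i$-th component of $w$ lies in $W_i^{\Gamma_i}$.
\end{proof}

Two examples show that the definition of convex subgroups cannot be relaxed in the obvious ways.

\begin{ex}\label{ex:Sp}
The common split torus is needed. Let $K = \R$ and $\mc G = Sp(L \oplus L^*)$ with $\dim L = 2$, so $u = 0$. The graph of a nondegenerate symmetric form $q : L \to L^*$ is Lagrangian. The stabilizers of $L$, of $L^*$ and of this graph are parabolic $\R$-subgroups with intersection $O(q)$. Definite and indefinite forms give groups which are conjugate under $GL(L)(\mathbb C)$, but not isomorphic over $\R$.
\end{ex}

\begin{ex}\label{ex:radical}
The factor $\mc R_{u,K}(\mc G)$ in $\mc P_\lambda$ is needed, already for the theorem of \cite{Sol}. That is, centralizers of $K$-split tori can be geometrically conjugate without being rationally conjugate.

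Let $E/K$ be a separable quadratic extension, with conjugation denoted by a bar. Let $\mc M = R_{E/K}(SL_2)^4$ and let $V_j = E^2$ be the standard representation of the $j$-th factor. We form $\mc G = \mc M \ltimes \mc U$, where $\mc U$ is the $K$-vector group
\[
(V_1 \otimes_E V_2 \otimes_E V_3) \oplus (V_1 \otimes_E \overline{V_2} \otimes_E V_4) .
\]
The character lattice of the diagonal torus $\mc T$ has the standard basis $x_j, \bar x_j$ ($1 \leq j \leq 4$). A $K$-cocharacter is given by its four values on the $x_j$, which are also its values on the $\bar x_j$. Take $\lambda = (2,1,3,3)$ and $\mu = (2,1,3,1)$. Their centralizers are $\mc T \ltimes \mc U^\lambda$ and $\mc T \ltimes \mc U^\mu$. Up to sign and Galois conjugation, the weights of $\mc T$ are
\begin{align*}
x_1 + x_2 - x_3, \quad x_1 + \bar x_2 - x_4 \quad & \text{on } \mc U^\lambda, \\
x_1 + x_2 - x_3, \quad x_1 - \bar x_2 - x_4 \quad & \text{on } \mc U^\mu .
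\end{align*}
The Weyl group element which fixes all $x_j$ and negates all $\bar x_j$ maps the first set of weights to the second. So the centralizers are $\mc G(E)$-conjugate.

A conjugating element of $\mc G(K)$ would project to an element of $N_{\mc M}(\mc T)(K)$ which sends $\mc U^\lambda$ to $\mc U^\mu$. Such an element multiplies $x_j$ and $\bar x_j$ by the same sign $\epsilon_j$. The weights involving $x_3$ force $\epsilon_1 = \epsilon_2$, and those involving $x_4$ force $\epsilon_1 = -\epsilon_2$. So there is no such element.
\end{ex}

\section{Reductive group schemes}\label{sec:schemes}

Theorem \ref{thm:roots} also applies over more general bases. A ring $R$ is an LG-ring if every polynomial over $R$ (in several variables) which takes a nonzero value over each field $R/\mathfrak m$ takes a unit value over $R$. Semilocal rings are examples. Let $R$ be a connected LG-ring and $\mc G$ a reductive $R$-group scheme. Gille and Neher \cite{GN}, extending \cite{SGA3}, proved that $\mc G$ has a maximal torus and that parabolic subgroups of the same type are $\mc G(R)$-conjugate.

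Fix a geometric point $s$ of $\mathrm{Spec}(R)$. The fundamental group $\pi = \pi_1(\mathrm{Spec}(R),s)$ acts on the Dynkin diagram of $\mc G_s$, which is the fibre of the finite \'etale Dynkin scheme \cite[XXIV, \S 3]{SGA3}. This defines unitary components.

\begin{thm}\label{thm:schemes}
Let each of $\mc H$ and $\mc H'$ be an intersection of $m$ parabolic subgroups of $\mc G$ with a common maximal torus. Suppose that $m \leq 2$ or that $\mc G$ has no unitary components. If $\mc H_s$ and $\mc H'_s$ are conjugate in $\mc G_s$, then $\mc H$ and $\mc H'$ are $\mc G(R)$-conjugate.
\end{thm}

In particular, Levi factors of parabolic subgroups of $\mc G$ are $\mc G(R)$-conjugate as soon as they are conjugate at one geometric point.

\begin{proof}
Let $\mc T \subset \mc H = \bigcap_j \mc P_j$ be a maximal torus. Its roots and coroots are defined over a finite Galois cover of $R$. So $\pi$ acts on the coroot lattice of $(\mc G_s,\mc T_s)$, and the $\pi$-fixed elements extend to $R$-cocharacters of $\mc T$. The sum $\lambda_j$ of the coroots of $\mc P_{j,s}$ is such an element. A parabolic subgroup containing $\mc T$ is determined by its roots, so $\mc P_j = \mc P_{\mc G}(\lambda_j)$.

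Put $\Psi = \Psi(\Lambda)$ and choose $\nu$ as in the proof of Proposition \ref{prop:descent}.b. Take a basis $\Delta$ for which $\nu$ is dominant. As in \eqref{eq:star}, the action of $\pi$ and the associated $*$-action agree on $(\Psi \cap -\Psi)^\perp$. Hence the $*$-action fixes $\Lambda$. Make the same choices $\mc T',\Lambda',\Psi',\Delta'$ for $\mc H'$.

Let $h \in \mc G_s$ send $(\mc T_s,\Delta)$ to $(\mc T'_s,\Delta')$. It intertwines the two $*$-actions, because both give the action of $\pi$ on the fibre of the Dynkin scheme. As maximal tori of $\mc H'_s$ are conjugate, $h\Psi$ and $\Psi'$ are associate under the Weyl group. By Theorem \ref{thm:roots}, with $\Delta_0 = \emptyset$, we can modify $h$ so that $h\Psi = \Psi'$, while $h$ still sends $\mc T_s$ to $\mc T'_s$ and intertwines the $*$-actions. Then each $h\lambda_j$ is $*$-fixed and orthogonal to $\Psi' \cap -\Psi'$. So it is $\pi$-fixed, and it extends to an $R$-cocharacter $\mu_j$ of $\mc T'$. Likewise $h\nu$ extends to an $R$-cocharacter $\mu$.

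The groups $\mc P_{\mc G}(\nu)$ and $\mc P_{\mc G}(\mu)$ have the same type at $s$, hence over the connected ring $R$. So some $g \in \mc G(R)$ conjugates the first to the second. By the conjugacy of Levi factors \cite[XXVI, 1.8]{SGA3}, we may assume that $g Z_{\mc G}(\nu) g^{-1} = Z_{\mc G}(\mu)$. Then $h^{-1}g_s$ lies in $Z_{\mc G_s}(\nu)$, which centralizes $\Lambda$. The cocharacter $g\lambda_j$ is central in $Z_{\mc G}(\mu)$, so it takes values in $\mc T'$. It agrees with $\mu_j$ at $s$, and therefore $g\lambda_j = \mu_j$.

We conclude that $g\mc H g^{-1} = \bigcap_j \mc P_{\mc G}(\mu_j)$. This group, $\mc H'$ and their intersection are smooth with connected fibres, by \cite[Proposition 2.1.8]{CGP}, which holds over rings. All three have the set of roots $\Psi'$ at $s$. So they have the same relative dimension, and they are equal.
\end{proof}

\end{document}
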